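\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{propI}{Proposition I}
\newtheorem*{propII}{Proposition II}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\GG}{\mathfrak G}
\newcommand{\tG}{\widetilde G}

\begin{document}
\title[A short proof of Ozaki's theorem]
{A short proof of Ozaki's theorem on maximal unramified $p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime number $p$. If $F$ is an algebraic extension of $\Q$, we write
$L_p(F)$ for its maximal unramified pro-$p$ extension and $\tG_F(p)$ for
$\Gal(L_p(F)/F)$. It is an old problem to decide which groups arise in this
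way. When $F$ has finite degree, the abelianization of $\tG_F(p)$ is the
$p$-class group of $F$, but the group itself may be infinite, as Golod and
Shafarevich \cite{GS} showed. Yahagi \cite{Y} realized every finite abelian
$p$-group as the abelianization. Ozaki \cite{O} then proved the following
two theorems.

\begin{thm}\label{thm1}
Every finite $p$-group is isomorphic to $\tG_F(p)$ for some totally
imaginary number field $F$ of finite degree.
\end{thm}

\begin{thm}\label{thm2}
A pro-$p$ group is isomorphic to $\tG_F(p)$ for some algebraic extension
$F$ of $\Q$ if and only if it is countably generated, that is, a projective
limit of a sequence of finite $p$-groups.
\end{thm}

The simplest earlier proof known to us is that of Hajir, Maire and
Ramakrishna \cite{HMR}. Their method was extended by Maire and Sankara
\cite{MS}, and Kim \cite{Ki} has sharpened their degree bound for odd $p$.
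The proofs in \cite{O,HMR,Ki} enlarge $G=\tG_k(p)$ by solving an embedding
problem above $L_p(k)$ with controlled ramification. They all need a large
free $\F_p[G]$-submodule in the units of $L_p(k)$ modulo $p$-th powers
(``Minkowski units''), and must keep it large throughout the induction.

In this paper we prove both theorems, for every $p$, without these tools.
We start from an extension whose Galois group $\Gamma$ is a free pro-$p$
group and which is totally ramified at a single prime. The desired group
is already a quotient of $\Gamma$. We then shrink the inertia group by base
changes of degree $p$, leaving $\Gamma$ as it is. No new unramified
extension appears, because we let the base change ramify at primes whose
Frobenius elements generate $\Gamma$.

Thus no arithmetic embedding problem has to be solved and no Galois module
of units has to be analysed. Only the rank of the unit group of the base
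field matters. The inductive step does not distinguish split from non-split
group extensions, or fields containing the group $\mu_p$ of $p$-th roots of
unity from other fields. Apart from class field theory, Dirichlet's unit
theorem and the Chebotarev density theorem, the one substantial arithmetic
input is Shafarevich's classical bound for the relation rank, applied once,
to $\Q(\sqrt{-p})$. We do not recover the additional control of signature
and tameness obtained in \cite{HMR}.

Several ingredients are borrowed. Induction along a central series, with
ramification absorbed by a cyclic base change, comes from \cite{O}.
Maire and Sankara \cite{MS} shrink decomposition groups by repeated base
change, much as we shrink an inertia group. The free pro-$p$ group of
Section 3 is well known; Hamza \cite{Ha} also starts from $\Q(\sqrt{-p})$
to realize Galois groups with restricted ramification. Lemma \ref{lem2} is
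the auxiliary prime argument of Scholz and Reichardt, in the form associated
with Gras and Munnier (see \cite[Chapter V]{Gr}). The use of decomposition
groups to exclude central unramified extensions belongs to the theory of
central class fields \cite{Fr}, and occurs in \cite{O} and \cite{Ki}.

\section{Plan of the construction}

From now on a number field has finite degree. Our number fields are totally
imaginary, so ``prime'' means finite prime, and $r_2(k)=[k:\Q]/2$.
An extension, finite or not, is unramified at a prime if the inertia group
there is trivial.

A \emph{character} of a topological group is a continuous homomorphism to
$\F_p$. We write $d(\Gamma)$ for the generator rank of a pro-$p$ group
$\Gamma$; when finite, it is the dimension of the space of characters of
$\Gamma$. We use two standard properties of a free pro-$p$ group $\Gamma$
of finite rank $d(\Gamma)\ge1$ (see \cite[Chapter I, \S4]{Se}).
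Homomorphisms from $\Gamma$ lift along surjections of pro-$p$ groups.
Also, every open subgroup $H$ is free, and
\begin{equation}\label{schreier}
d(H)-1=[\Gamma:H]\,(d(\Gamma)-1).
\end{equation}
In particular $d(\Gamma)\le d(H)\le[\Gamma:H]\,d(\Gamma)$.

We call a Galois extension $\Omega$ of a totally imaginary number field $k$
\emph{admissible} if the following conditions hold:
\begin{enumerate}
\item[(a)] $\Gamma=\Gal(\Omega/k)$ is a free pro-$p$ group of finite rank
at least $1$;
\item[(b)] $\Omega/k$ is unramified outside one prime $\p$ of $k$, and the
inertia group $R\subseteq\Gamma$ at $\p$ is open and normal;
\item[(c)] $L_p(\Omega)=\Omega$;
\item[(d)] $r_2(k)>3d(R)$.
\end{enumerate}
By (c) we have $L_p(k)\subseteq\Omega$. Hence, by (b),
\begin{equation}\label{tower}
L_p(k)=\Omega^R,\qquad \tG_k(p)=\Gamma/R.
\end{equation}
The construction rests on two propositions.

\begin{propI}
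For every $d\ge1$ there is an admissible extension $\Omega/k$ with
$d(\Gamma)=d$ and $R=\Gamma$.
\end{propI}

\begin{propII}
Let $\Omega/k$ be admissible, and let $R'$ be an open subgroup of index $p$
in $R$ which is normal in $\Gamma$. Then there is a cyclic extension $k'/k$
of degree $p$, not contained in $\Omega$, such that $\Omega k'/k'$ is
admissible and its inertia group corresponds to $R'$ under the restriction
isomorphism $\Gal(\Omega k'/k')\simeq\Gamma$.
\end{propII}

We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $G$ have order $p^n$, and apply Proposition I with $d=\max(1,d(G))$.
Choose a surjection $\Gamma\to G$. Pulling back a chief series of $G$, we
get open normal subgroups
\[
\Gamma=R_0\supset R_1\supset\dots\supset R_n,\qquad
[R_i:R_{i+1}]=p,\qquad \Gamma/R_n\simeq G.
\]
After $n$ applications of Proposition II we reach an admissible extension
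of a number field $F$ with Galois group $\Gamma$ and inertia group $R_n$.
Then $\tG_F(p)\simeq G$ by \eqref{tower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The condition is necessary because $\overline\Q$ is countable. For the
converse, Theorem \ref{thm1} lets us assume that $G=\varprojlim G_n$, where
$G_0=1$ and each $G_{n+1}\to G_n$ is surjective with kernel of order $p$.
We construct admissible extensions $\Omega_n/k_n$, with
$k_n\subseteq k_{n+1}$ and
\[
d(\Gal(\Omega_n/k_n))\ge d(G_n)+2,
\]
together with isomorphisms $\tG_{k_n}(p)\simeq G_n$ under which the
restriction maps become the given maps $G_{n+1}\to G_n$.
For $n=0$ use Proposition I with $d=2$.

Suppose that $\Omega_n/k_n$ is given, with groups $\Gamma$ and $R$, so that
$\Gamma/R\simeq G_n$. Since $d(\Gamma)>d(G_n)$, some character of $\Gamma$
is non-zero on $R$. Let $H$ be its kernel. Then $\p$ is totally ramified in
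the degree $p$ extension $\Omega_n^H/k_n$. It follows from \eqref{schreier}
that $\Omega_n/\Omega_n^H$ is admissible, with inertia group $R\cap H$, and
that
\[
d(H)\ge d(\Gamma)+1\ge d(G_{n+1})+2.
\]

Lift the surjection $H\to G_n$ to a homomorphism $\rho:H\to G_{n+1}$.
We may take $\rho$ to be surjective. Indeed, if it is not, its image meets
the central subgroup $C=\ker(G_{n+1}\to G_n)$ trivially, so
$\rho(R\cap H)=1$. We then multiply $\rho$ by a homomorphism $H\to C$ which
is non-trivial on $R\cap H$; one exists because $d(H)>d(G_n)$.
Now Proposition II, applied to $\Omega_n/\Omega_n^H$ and $R'=\ker\rho$,
gives $\Omega_{n+1}/k_{n+1}$. By \eqref{tower}, $\rho$ induces the required
isomorphism $\tG_{k_{n+1}}(p)\simeq G_{n+1}$.

Put $F=\bigcup k_n$. A finite unramified Galois $p$-extension of $F$ comes
from a Galois $p$-extension of some $k_n$. Only finitely many primes ramify
in the latter, so by compactness it becomes unramified over some $k_m$.
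Thus $L_p(F)=\bigcup L_p(k_n)$, and
$\tG_F(p)=\varprojlim\tG_{k_n}(p)\simeq G$.
\end{proof}

\section{Proof of Proposition I}

We recall Shafarevich's bound \cite{Sh}; see
\cite[Theorems 11.5 and 11.8]{Ko} or \cite[Chapter X, \S7]{NSW}.

\begin{thmA}
Let $K$ be a totally imaginary number field, and let $P$ be the Galois
group of its maximal pro-$p$ extension unramified outside $p$. Then $d(P)$
is finite, and the relation rank of $P$ is at most $d(P)-r_2(K)-1$.
\end{thmA}

Take $K=\Q(\sqrt{-p})$. Let $\mathfrak q$ be its unique prime above $p$,
let $M$ be its maximal pro-$p$ extension unramified outside $p$, and put
$P=\Gal(M/K)$.

The class number $h$ of $K$ is prime to $p$. For $p=2,3$ it equals $1$.
For $p\ge5$ we count reduced forms $ax^2+bxy+cy^2$ of the discriminant of
$K$. They satisfy $-a<b\le a\le\sqrt{4p/3}$, and the parity of $b$ is
fixed. So there are at most $a$ forms for each $a$, whence
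$h\le 2p/3+\sqrt{p/3}<p$.

A proper closed subgroup of $P$ lies in an open normal subgroup of index
$p$. Since $p\nmid h$, an inertia group at $\mathfrak q$ must therefore be
all of $P$. In other words, $\mathfrak q$ is totally ramified in $M$.
By class field theory, $P^{\mathrm{ab}}$ is then a quotient of the local
unit group at $\mathfrak q$ modulo the global units. The pro-$p$ part of
this local unit group is the product of $\Z_p^2$ and the group of $p$-power
roots of unity in $K_{\mathfrak q}$. The latter group is $\{\pm1\}$ for
$p=2$, is $\mu_3$ for $p=3$, and is trivial for $p\ge5$, so it always lies
in $K$. Hence $d(P)\le2$, and Theorem A shows that $P$ is free of rank $2$.

Choose an intermediate field $k$ of $M/K$ with $[k:K]=p^m>3d$. Then
$r_2(k)=p^m$, and $\Gal(M/k)$ is free of rank $p^m+1$ by \eqref{schreier}.
So $M$ contains a Galois extension $\Omega/k$ whose group is free of rank
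$d$. Conditions (a), (b) and (d) hold, with $R=\Gamma$. Finally,
$L_p(\Omega)\subseteq M$, because $M$ has no non-trivial $p$-extension
unramified outside $p$. As $M/\Omega$ is totally ramified, (c) follows.
\hfill$\Box$

\section{Two applications of the Chebotarev density theorem}

Write $\GG_F$ for the absolute Galois group of a field $F$. For each prime
$v$ of $k$ fix an extension of $v$ to $\overline\Q$, and let
$I_v\subseteq D_v\subseteq\GG_k$ be its inertia and decomposition groups.
Let $U_v$ be the unit group of the completion $k_v$.

For a character $\theta$ of $\GG_k$, let $k(\theta)$ be the fixed field of
its kernel, and put $\Omega(\theta)=\Omega\,k(\theta)$. Class field theory
identifies $\theta$ with a character of the idele class group of $k$. We
denote by $\theta_v$ the resulting character of $U_v$. By local class field
theory, $\theta_v$ and $\theta|_{I_v}$ determine each other. The
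reciprocity law gives
\begin{equation}\label{rec}
\sum_v\theta_v(\varepsilon)=0\qquad(\varepsilon\in\mathcal O_k^\times).
\end{equation}

The first lemma finds primes which generate $\Gamma$ but allow no new
character of $\GG_k$.

\begin{lem}\label{lem1}
Let $\Omega/k$ be admissible and put $d=d(\Gamma)$. There are distinct
primes $v_1,\dots,v_d\ne\p$ of $k$, with norms congruent to $1$ modulo $p$,
such that:
\begin{enumerate}
\item[(i)] the images of $D_{v_1},\dots,D_{v_d}$ generate $\Gamma$;
\item[(ii)] if $\theta$ is a character of $\GG_k$ and
$\Omega(\theta)/\Omega$ is unramified outside the primes above
$v_1,\dots,v_d$, then $\Omega(\theta)=\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi$ be the space of all $\theta_\p$, where $\theta$ runs through the
characters of $\GG_k$ vanishing on $I_\p\cap\GG_\Omega$. For such $\theta$,
the restriction $\theta|_{I_\p}$ is a character of
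$I_\p/(I_\p\cap\GG_\Omega)=R$. Hence $\dim\Psi\le d(R)$. Let $E$ be the
common kernel of the elements of $\Psi$ in
$\mathcal O_k^\times/(\mathcal O_k^\times)^p$. By Dirichlet's theorem, (d)
and \eqref{schreier},
\[
\dim E\ge r_2(k)-1-d(R)\ge 2d(R)\ge 2d.
\]

Let $\Omega_1$ be the fixed field of the Frattini subgroup of $\Gamma$.
Let $\gamma_1,\dots,\gamma_d$ be a basis of
$\Gal(\Omega_1/k)\simeq\F_p^d$, and put $K=\Omega_1(\mu_p)$.
Since $[k(\mu_p):k]$ is prime to $p$, the group $k^\times/(k^\times)^p$
injects into $k(\mu_p)^\times/(k(\mu_p)^\times)^p$. By Kummer theory, the
kernel of $k^\times/(k^\times)^p\to K^\times/(K^\times)^p$ therefore has
dimension at most $d$. So there are units
$\varepsilon_1,\dots,\varepsilon_d$ of $k$, with classes in $E$, which are
independent in $K^\times/(K^\times)^p$. The field
$N=K(\sqrt[p]{\varepsilon_1},\dots,\sqrt[p]{\varepsilon_d})$ is Galois over
$k$, and $[N:K]=p^d$. Hence for each $i$ there is
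$\sigma_i\in\Gal(N/k(\mu_p))$ which induces $\gamma_i$ on $\Omega_1$ and
fixes $\sqrt[p]{\varepsilon_j}$ exactly when $j\ne i$.

By the Chebotarev density theorem, choose distinct primes $v_i\ne\p$, prime
to $p$ and unramified in $N$, such that the Frobenius class of $v_i$ in
$\Gal(N/k)$ contains $\sigma_i$. Then $v_i$ splits completely in $k(\mu_p)$,
so its norm is $1$ modulo $p$. Assertion (i) holds by Burnside's basis
theorem. Moreover, $\varepsilon_j$ is a $p$-th power in $k_{v_i}$ exactly
when $j\ne i$. In particular $\varepsilon_i$ generates $U_{v_i}/U_{v_i}^p$,
which has order $p$.

Let $\theta$ be as in (ii). It is unramified outside $\p,v_1,\dots,v_d$,
and $\theta_\p\in\Psi$. For $\varepsilon=\varepsilon_i$, equation
\eqref{rec} therefore reads $\theta_{v_i}(\varepsilon_i)=0$, and so
$\theta_{v_i}=0$. Thus $\Omega(\theta)/\Omega$ is unramified everywhere,
and it is trivial by (c).
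\end{proof}

The second lemma says that ramification can be prescribed at the cost of
one more prime.

\begin{lem}\label{lem2}
Let $S$ be a finite set of primes of a totally imaginary number field $k$,
and let $\psi_v$ be a character of $U_v$ for each $v\in S$. Then there are a
prime $v_0\notin S$ and a character $\chi$ of $\GG_k$, ramified at $v_0$ and
unramified outside $S\cup\{v_0\}$, such that $\chi_v=\psi_v$ for all
$v\in S$.
\end{lem}

\begin{proof}
Let $V\subseteq k^\times/(k^\times)^p$ consist of the classes whose
valuations are all divisible by $p$. It is finite, since the class group is
finite and the unit group is finitely generated. For every $v$, the image
of $V$ in $k_v^\times/(k_v^\times)^p$ lies in $U_v/U_v^p$, so characters of
$U_v$ can be evaluated on $V$. Fix an isomorphism $\mu_p\simeq\F_p$. As
$[k(\mu_p):k]$ is prime to $p$, Kummer theory gives
\[
\Gal\bigl(k(\mu_p,\sqrt[p]{V})/k(\mu_p)\bigr)\simeq\Hom(V,\F_p).
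\]
By the Chebotarev density theorem there is a prime $v_0\notin S$, prime to
$p$ and completely split in $k(\mu_p)$, such that some prime $w\mid v_0$ of
$k(\mu_p)$ has Frobenius element $-\sum_{v\in S}\psi_v$ in this group.
The $p$-th power residue symbol at $w$ is a non-zero character $\psi_{v_0}$
of $U_{v_0}$, and on $V$ it agrees with that Frobenius element. Hence
$\psi=\sum_{v\in S\cup\{v_0\}}\psi_v$ vanishes on $V$.

Let $J$ be the idele group of $k$, and let $U$ be the open subgroup of
ideles which are units at every finite prime. Regard $\psi$ as a character
of $U$. If $u=xy^p\in U$ with $x\in k^\times$ and $y\in J$, then the class
of $x$ lies in $V$ and $\psi(u)=\psi(x)=0$. So $\psi$ is defined on the
image of $U$ in the $\F_p$-vector space $J/k^\times J^p$, and it extends to
a linear form $\chi$ on this space. This form is continuous on $J$ because
$U$ is open. The corresponding character of $\GG_k$ has the stated
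properties.
\end{proof}

\section{Proof of Proposition II}

Let $\Omega/k$ and $R'$ be as in Proposition II, and let $v_1,\dots,v_d$ be
the primes of Lemma \ref{lem1}. Consider the character
\[
\psi:I_\p\longrightarrow R\longrightarrow R/R'\simeq\F_p.
\]
Since $R/R'$ is central in the $p$-group $\Gamma/R'$, this character is
invariant under conjugation by $D_\p$. As
$D_\p\simeq I_\p\rtimes\widehat\Z$, it extends to a character of $D_\p$.
By local class field theory it thus corresponds to a character $\psi_\p$ of
$U_\p$. Apply Lemma \ref{lem2} to $S=\{\p,v_1,\dots,v_d\}$, with this
$\psi_\p$ and any non-zero characters of $U_{v_1},\dots,U_{v_d}$. We obtain
a prime $v_0\notin S$ and a character $\chi$ of $\GG_k$ such that
\[
\chi|_{I_\p}=\psi,\qquad
\chi\ \text{is ramified exactly at}\ \p,v_0,v_1,\dots,v_d.
\]
Put $k'=k(\chi)$ and $\Omega'=\Omega k'$.

The prime $v_0$ ramifies in $k'$ but not in $\Omega$. Hence
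$k'\not\subseteq\Omega$ and $\Gal(\Omega'/k')\simeq\Gamma$, which gives
(a). The prime $\p$ is totally ramified in $k'$, and $\Omega'/k'$ is
unramified outside the unique prime above it. The inertia group of that
prime in $\GG_{k'}$ is $I_\p\cap\ker\chi=\ker\psi$, whose image in $\Gamma$
is $R'$. This gives (b), with the required inertia group. Condition (d)
holds because
\[
r_2(k')=p\,r_2(k)>3p\,d(R)\ge3d(R').
\]

It remains to prove (c). Since $\chi$ vanishes on $I_\p\cap\GG_\Omega$, the
extension $\Omega'/\Omega$ is ramified exactly at the primes above
$v_0,\dots,v_d$. Suppose that $L_p(\Omega')\ne\Omega'$. The extension
$L_p(\Omega')/k$ is Galois and pro-$p$. A non-trivial closed normal
subgroup of a pro-$p$ group has an open subgroup of index $p$ which is
normal in the whole group. So there is an unramified extension $M/\Omega'$
of degree $p$ which is Galois over $k$. Put
\[
X=\Gal(M/k),\qquad A=\Gal(M/\Omega),\qquad Z=\Gal(M/\Omega').
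\]
The normal subgroups $A$ and $Z$ of $X$ have orders $p^2$ and $p$.
In particular $A$ is abelian.

For $0\le i\le d$, let $T_i$ be the image of $I_{v_i}$ in $X$. It lies in
$A$, because $v_i$ is unramified in $\Omega$. It is non-trivial, because
$v_i$ ramifies in $k'$. It meets $Z$ trivially, because $M/\Omega'$ is
unramified. Hence $T_i$ has order $p$ and
\[
A=T_i\times Z.
\]
The image of $D_{v_i}$ in $X$ normalizes both factors. A pro-$p$ group can
act on a group of order $p$ only trivially, so this image centralizes $A$.
By Lemma \ref{lem1}\,(i), these images generate $X$ together with $A$.
Therefore $A$ is central in $X$.

It follows that $T_0$ is normal in $X$, and is the inertia group of every
prime of $M$ above $v_0$. Its fixed field $M_0$ is Galois over $k$, and
$M_0/\Omega$ is an extension of degree $p$ unramified outside the primes
above $v_1,\dots,v_d$. Since $\Gamma$ is free, the central extension
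\[
1\longrightarrow A/T_0\longrightarrow\Gal(M_0/k)
\longrightarrow\Gamma\longrightarrow1
\]
splits, so that $\Gal(M_0/k)\simeq\Gamma\times A/T_0$. Projection to the
second factor gives a character $\theta$ of $\GG_k$ with
$\Omega(\theta)=M_0\ne\Omega$. This contradicts Lemma \ref{lem1}\,(ii).

Thus $L_p(\Omega')=\Omega'$, and $\Omega'/k'$ is admissible. Proposition II
is proved, and with it Theorems \ref{thm1} and \ref{thm2}.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Fr} A.~Fr\"ohlich, \emph{Central extensions, Galois groups, and
ideal class groups of number fields}, Contemp. Math. 24, Amer. Math. Soc.,
1983.

\bibitem{GS} E.~S.~Golod and I.~R.~Shafarevich, On the class field tower,
Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem{Gr} G.~Gras, \emph{Class field theory: from theory to practice},
Springer, 2003.

\bibitem{HMR} F.~Hajir, C.~Maire and R.~Ramakrishna, On Ozaki's theorem
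realizing prescribed $p$-groups as $p$-class tower groups, Algebra Number
Theory 18 (2024), 771--786.

\bibitem{Ha} O.~Hamza, On extensions of number fields with given quadratic
algebras and cohomology, arXiv:2309.06396.

\bibitem{Ki} K.-S.~Kim, Maximal unramified $p$-extensions with prescribed
Galois groups: a quantitative refinement of Ozaki's theorem,
arXiv:2609.22766.

\bibitem{Ko} H.~Koch, \emph{Galois theory of $p$-extensions}, Springer,
2002.

\bibitem{MS} C.~Maire and K.~Sankara, On $S$-split $p$-Hilbert class field
towers with prescribed Galois groups, arXiv:2508.07946.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem{O} M.~Ozaki, Construction of maximal unramified $p$-extensions with
prescribed Galois groups, Invent. Math. 183 (2011), 649--680;
arXiv:0705.2293.

\bibitem{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

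\bibitem{Sh} I.~R.~Shafarevich, Extensions with given points of
ramification, Publ. Math. Inst. Hautes \'Etudes Sci. 18 (1963), 71--95.

\bibitem{Y} O.~Yahagi, Construction of number fields with prescribed
$l$-class groups, Tokyo J. Math. 1 (1978), 275--283.

\end{thebibliography}
\end{document}
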